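\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of optimal linear response for expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two theorems of Froyland and Galatolo on expanding maps of the circle.
They identify, through its Fourier coefficients, the unique infinitesimal perturbation that most increases (i) the expectation of an observable or (ii) a simple isolated eigenvalue of the transfer operator.
We give a short, self-contained proof of both, including the spectral stability and the linear response formulas on which they rest.
The perturbation theories of Keller--Liverani and Gou\"ezel--Liverani are replaced by the Fredholm alternative and one scalar equation.
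The proof needs one derivative fewer, and it determines exactly when the optimisation problems are degenerate.
\end{abstract}

\maketitle

\section{Introduction}

The invariant density of a smooth expanding map $T_0:S^1\to S^1$ moves differentiably when the map is perturbed in a direction $\dot T$, and so do the simple isolated eigenvalues of its transfer operator $L_0$.
One may therefore ask which $\dot T$ of unit norm produces the largest response of the expectation of an observable, or of a chosen eigenvalue.
Following work on Markov chains \cite{ADF} and integral operators \cite{AFG}, Froyland and Galatolo answered both questions for the $H^4$ norm \cite[Theorems 8 and 11]{FG}.
We give a simpler proof of these results, stated below as Theorems \ref{thm:obs} and \ref{thm:spec}.

Once the response is known to be a bounded linear functional of $\dot T$, its maximiser is its normalised Riesz representative.
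This simplification of \cite{FG} is due to Galatolo and Ni \cite{GN}, and we adopt it.
The real work is to prove the response formulas, because the perturbed transfer operators $L_\delta$ need not converge to $L_0$ in norm.
In \cite{FG} this occupies a long appendix.
It uses uniform Lasota--Yorke inequalities on three Sobolev spaces, the stability theorem of Keller and Liverani \cite{KL}, the resolvent expansion of Gou\"ezel and Liverani \cite{GL}, a comparison of spectra on different spaces \cite[Lemma A.3]{Ba18}, and second-order estimates for the inverse branches.

We use three observations instead.
First, in a suitable norm on $W^{1,1}$, the operators $L_\delta$ lie within $1/\inf|T_0'|+o(1)$ of \emph{one fixed compact operator}.
Composing with a compact operator turns strong convergence into norm convergence, so spectral stability comes down to the openness of the set of invertible operators.
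Second, after a rank-one modification of $L_\delta$, a single scalar equation gives the existence, the simplicity and the derivative of the perturbed eigenvalue.
The invariant density is the case of the eigenvalue $1$.
Third, any function $v$ can be deformed explicitly into functions $u_\delta$ with $L_\delta u_\delta=L_0v$.
This identity lets us differentiate $L_\delta v$ without expanding any inverse branch.
No theorem from dynamics or perturbation theory is assumed, and no spectral gap or decay of correlations is used.

There are other routes to the response formulas.
The short proof in Baladi's survey \cite[Section 2]{Ba14} treats the invariant density and takes the stability theorem of Baladi and Young \cite{BY} as its input.
Sedro \cite{Se} treats the leading eigenfunction through a fixed-point theorem on a scale of spaces.
For the other eigenvalues, the treatments we know of, including the recent one of J\'ez\'equel \cite{Je}, go through the theory of \cite{KL,GL}.
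That theory covers many more systems than our argument and gives error rates, but the optimisation problems need neither.

Our tools have classical origins.
The first observation is a rearrangement of the computation behind the Lasota--Yorke inequality \cite{LY}.
The combination of strong convergence with compactness comes from the approximation theory of integral operators \cite{An,AT,Ch}, and the stability part of Theorem \ref{thm:abs} is a result of that kind.
The rank-one modification is Schmidt's device, and the resulting scalar function is a Weinstein--Aronszajn determinant (for the latter, see \cite{Ka}).
The third observation amounts to factoring the perturbed map as $T_0$ composed with a diffeomorphism.
What we contribute is the short proof that these tools give when put together.

The paper is arranged as follows.
Section \ref{sec:resp} sets out the hypotheses and states the response formulas (Proposition \ref{prop:LR}).
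Section \ref{sec:convex} recalls how to maximise a linear functional.
Sections \ref{sec:obs} and \ref{sec:spec} solve the two optimisation problems.
They also settle when the objective vanishes identically, a case that \cite{FG} excludes by hypothesis.
Section \ref{sec:ex} gives an example, and the Appendix proves Proposition \ref{prop:LR}.

\section{Response of the invariant density and of simple eigenvalues}\label{sec:resp}

We write $S^1=\mathbb R/\mathbb Z$ and identify circle maps with their lifts to $\mathbb R$.
Function spaces are complex and over $S^1$ unless otherwise indicated, and $V=\{f\in W^{1,1}:\int f=0\}$.
Throughout, $\{T_\delta\}_{\delta\in[0,\bar\delta)}$ is a family of $C^2$ circle maps such that:
\begin{enumerate}
\item[(A0)] $T_0$ is $C^3$;
\item[(A1)] $|T_0'|\ge\alpha^{-1}$ everywhere, for some $0<\alpha<1$;
\item[(A2)] $(T_\delta-T_0)/\delta\to\dot T$ in $C^2(S^1,\mathbb R)$ as $\delta\to0$.
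\end{enumerate}
These conditions are implied by those of \cite{FG}, where $T_0$ is $C^4$ and $T_\delta=T_0+\delta\dot T+O_{C^3}(\delta^2)$.
After reducing $\bar\delta$, all the $T_\delta$ satisfy $|T_\delta'|>1$ and have the same degree $d$.
Their lifts are diffeomorphisms of $\mathbb R$ with $T_\delta(x+1)=T_\delta(x)+d$.

\begin{definition}
The transfer operator of $T_\delta$ and the derivative operator in a direction $p$ are
\begin{equation}\label{eq:def}
L_\delta f(x)=\sum_{j=0}^{|d|-1}\frac{f}{|T_\delta'|}\big(T_\delta^{-1}(x+j)\big),
\qquad
\dot L(p)v=-L_0\left(\Big(\frac{p\,v}{T_0'}\Big)'\right).
\end{equation}
\end{definition}

The operator $L_\delta$ is positive and preserves integrals, so it has norm $1$ on $L^1$.
Directly from \eqref{eq:def} and the chain rule, for $f,g\in W^{1,1}$,
\begin{equation}\label{eq:basic}
L_\delta(f\cdot g\circ T_\delta)=g\,L_\delta f,
\qquad
(L_\delta f)'=L_\delta\big((f/T_\delta')'\big).
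\end{equation}
In particular $L_\delta$ is bounded on $W^{1,1}$, and all spectra refer to this space.
Since $W^{2,1}$ is an algebra containing $1/T_0'$, the map $(p,v)\mapsto\dot L(p)v$ is bounded from $W^{2,1}\times W^{2,1}$ to $V$.
Every arc is mapped onto $S^1$ by some iterate of $T_\delta$, whence
\begin{equation}\label{eq:pos}
\text{if $f\ge0$ is continuous and nonzero, then $L_\delta^nf>0$ everywhere for some $n$.}
\end{equation}
We shall also use the operator
\[
Df=f+f'.
\]
It is an isomorphism from $W^{k+1,1}$ to $W^{k,1}$ for each $k\ge0$, with $D^{-1}g(x)=\int_0^\infty e^{-t}g(x-t)\,dt$.

An eigenvalue $\lambda$ of an operator $L$ is called \emph{simple} if it is algebraically simple.
This means that the kernel of $\lambda-L$ is spanned by one vector, which is not in the range of $\lambda-L$.

\begin{proposition}\label{prop:LR}
Assume (A0)--(A2).
\begin{enumerate}
\item[(I)] For small $\delta$, the map $T_\delta$ has a unique invariant probability density $f_\delta$.
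It is strictly positive and lies in $W^{1,1}$, and $f_0\in W^{2,1}$.
The operator $I-L_0$ is invertible on $V$, and
\begin{equation}\label{eq:R}
\frac{f_\delta-f_0}{\delta}\longrightarrow R(\dot T):=(I-L_0)^{-1}\dot L(\dot T)f_0\qquad\text{in }W^{1,1}.
\end{equation}
\item[(II)] Let $\lambda_0\in\mathbb C$ be a simple eigenvalue of $L_0$ with $|\lambda_0|>\alpha$ and eigenfunction $v_0$.
Then $v_0\in W^{2,1}$, and there is a unique $\varphi_0\in(W^{1,1})^*$ with $\varphi_0\circ L_0=\lambda_0\varphi_0$ and $\varphi_0(v_0)=1$.
There is a disc centred at $\lambda_0$ in which, for all small $\delta$, the spectrum of $L_\delta$ consists of one simple eigenvalue $\lambda_\delta$, and
\begin{equation}\label{eq:lam}
\frac{\lambda_\delta-\lambda_0}{\delta}\longrightarrow\dot\lambda(\dot T):=\varphi_0\big(\dot L(\dot T)v_0\big).
\end{equation}
\end{enumerate}
\end{proposition}

The proof is in the Appendix.
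The right side of \eqref{eq:lam} does not depend on the scaling of $v_0$, so we do not need the further normalisation $\varphi_0(\mathbf 1)=1$ made in \cite{FG}.
The formulas for $R$ and $\dot\lambda$ define bounded linear maps $R:W^{2,1}\to V$ and $\dot\lambda:W^{2,1}\to\mathbb C$.

\section{Recap of optimisation in Hilbert space}\label{sec:convex}

Put $e_n(x)=\exp(2\pi inx)$ and $\|p\|_{H^4}^2=\sum_{k=0}^4\int|p^{(k)}|^2$.
The $e_n$ form an orthogonal basis of $H^4$, with
\[
\omega_n:=\|e_n\|_{H^4}^2=\sum_{k=0}^4(4\pi^2n^2)^k .
\]
Let $P$ be the closed unit ball of $H^4(S^1,\mathbb R)$.
Each $\dot T\in P$ is the direction of a family satisfying (A2), namely $T_0+\delta\dot T$.
The next lemma is the argument of \cite{GN}.

\begin{lemma}\label{lem:riesz}
Let $\mathcal J$ be a nonzero bounded linear functional on $W^{2,1}$ that is real on real functions.
Then $\mathcal J$ has a unique maximiser on $P$, namely $\sum_{n\in\mathbb Z}a_ne_n$ with
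\[
a_n=\frac{\overline{\mathcal J(e_n)}}{2\nu\,\omega_n},
\]
where $\nu>0$ is determined by $\sum_n\omega_n|a_n|^2=1$.
The maximum equals $2\nu$, and the maximiser lies in $H^6\subset C^5$.
\end{lemma}

\begin{proof}
The inclusion $H^4\subset W^{2,1}$ is continuous and dense.
Hence on $H^4$ we have $\mathcal J=\langle\cdot,q\rangle_{H^4}$ for a real, nonzero $q=\sum q_ne_n$, and $\mathcal J(e_n)=\omega_n\overline{q_n}$.
By the Cauchy--Schwarz inequality and its equality case, the maximum on $P$ is $2\nu:=\|q\|_{H^4}$, attained only at $q/2\nu$.
Finally, $\mathcal J$ is bounded on $H^2$, so $\sum(1+n^2)^{-2}|\mathcal J(e_n)|^2<\infty$.
This gives $\sum(1+n^2)^6|a_n|^2<\infty$.
\end{proof}

Existence and uniqueness extend to the other feasible sets of \cite{FG}.
A nonempty, closed, bounded, convex subset of $H^4(S^1,\mathbb R)$ is weakly compact, so it contains a maximiser.
If it is strictly convex, the midpoint of two distinct maximisers would be a maximiser in the relative interior, which is possible only when $\mathcal J$ is constant on the set.

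\section{Optimising the expectation of an observable}\label{sec:obs}

Let $c\in L^\infty(S^1,\mathbb R)$.
By \eqref{eq:R}, the derivative of $\int cf_\delta$ at $\delta=0$ is
\[
\mathcal J_c(\dot T):=\int c\,R(\dot T).
\]
This functional is bounded on $W^{2,1}$ and real on real functions.
To see when it vanishes we show that every zero-mean response can be realised, an idea due to Galatolo and Pollicott \cite{GP}; see also \cite{Kl}.

\begin{proposition}\label{prop:obs}
$\mathcal J_c=0$ if and only if $c$ is almost everywhere constant.
\end{proposition}

\begin{proof}
The constants are exactly the $c$ that annihilate $V$, so it suffices to show that $R$ maps $W^{2,1}$ onto $V$.
The map $p\mapsto(pf_0/T_0')'$ is onto $V$, because $f_0/T_0'\in W^{2,1}$ has no zeros.
The map $L_0:V\to V$ is onto, because it preserves integrals and $L_0(f_0\cdot(g/f_0)\circ T_0)=g$ by \eqref{eq:basic}.
Lastly, $(I-L_0)^{-1}$ is a bijection of $V$.
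\end{proof}

\subsection{The optimal perturbation in Fourier coordinates}

\begin{theorem}\label{thm:obs}
Assume (A0)--(A2), and let $c\in L^\infty(S^1,\mathbb R)$ be nonconstant.
The response $\int c\,R(\dot T)$ has a unique maximiser on $P$.
It is the $C^5$ function $\dot T=\sum_{n\in\mathbb Z}a_ne_n$ with
\begin{equation}\label{eq:an1}
a_n=-\frac1{2\nu\,\omega_n}\int c\cdot\overline{(I-L_0)^{-1}L_0\left(\Big(\frac{e_nf_0}{T_0'}\Big)'\right)},
\end{equation}
where $\nu>0$ is determined by $\sum_n\omega_n|a_n|^2=1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:obs}, Lemma \ref{lem:riesz} applies to $\mathcal J_c$.
Evaluating $\mathcal J_c(e_n)$ by \eqref{eq:def} and \eqref{eq:R} gives \eqref{eq:an1}.
\end{proof}

In the arXiv version of \cite[Theorem 8]{FG} the formula appears without the leading minus sign.
With $\nu>0$ it then describes the minimiser, which is the negative of the maximiser; compare Section \ref{sec:ex}.
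The $a_n^2$ in the normalisations there should be read as $|a_n|^2$.

\section{Optimising an isolated eigenvalue}\label{sec:spec}

Let $\lambda_0\ne1$ be a real simple eigenvalue of $L_0$ with $|\lambda_0|>\alpha$.
(The eigenvalue $1$ does not move.)
We choose $v_0$ real.
By its uniqueness $\varphi_0$ is then real on real functions, and so is $\dot\lambda$.
We first check that $\lambda_0$ can always be moved.
For much more on deforming the eigenvalues of $C^\infty$ maps, see \cite{Je}.

\begin{proposition}\label{prop:spec}
The functional $\dot\lambda$ on $W^{2,1}$ is nonzero.
\end{proposition}

\begin{proof}
Since $L_0$ preserves integrals and $\lambda_0\neq1$, we have $\int v_0=0$.
Take an open arc $A$ on which $v_0$ has no zeros, and a smooth nonzero $\chi\ge0$ compactly supported in $A$.
By \eqref{eq:pos} there is $n$ with $L_0^n\chi>0$.
By \eqref{eq:basic}, the function $f=\chi\cdot(v_0/L_0^n\chi)\circ T_0^n\in W^{1,1}$ satisfies $L_0^nf=v_0$.
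Hence $\varphi_0(f)=\lambda_0^{-n}$ and $\int f=0$, so $f=F'$ for some $F\in W^{2,1}$ compactly supported in $A$.
Let $p=-FT_0'/v_0$ on $A$ and $p=0$ elsewhere.
Then $p\in W^{2,1}$ and $\dot\lambda(p)=\varphi_0(L_0f)=\lambda_0^{1-n}\ne0$.
\end{proof}

\subsection{The optimal perturbation in Fourier coordinates}

As in \cite{FG}, the answer is expressed through the $H^1$ representative of $\varphi_0$.

\begin{lemma}\label{lem:rep}
There is a real Lipschitz function $\phi_0$ such that $\varphi_0(f)=\int\phi_0f+\int\phi_0'f'$ for all $f\in W^{1,1}$.
\end{lemma}

\begin{proof}
The functional $\varphi_0\circ D^{-1}$ is bounded on $L^1$, so it is integration against a real $\psi\in L^\infty$.
The function $\phi_0=D^{-1}\psi$ is Lipschitz, and $\varphi_0(f)=\int(\phi_0+\phi_0')(f+f')$.
The cross terms contribute $\int(\phi_0f)'=0$.
\end{proof}

\begin{theorem}\label{thm:spec}
Assume (A0)--(A2), and let $\lambda_0\neq1$ be a real simple eigenvalue of $L_0$ with $|\lambda_0|>\alpha$.
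The response $\dot\lambda(\dot T)$ has a unique maximiser on $P$.
It is the $C^5$ function $\dot T=\sum_{n\in\mathbb Z}a_ne_n$ with
\[
a_n=-\frac1{2\nu\,\omega_n}\left[\int\phi_0\cdot\overline{L_0\left(\Big(\frac{e_nv_0}{T_0'}\Big)'\right)}
+\int\phi_0'\cdot\overline{\left(L_0\left(\Big(\frac{e_nv_0}{T_0'}\Big)'\right)\right)'}\,\right],
\]
where $\nu>0$ is determined by $\sum_n\omega_n|a_n|^2=1$.
The maximal response is
\[
\dot\lambda(\dot T)=-\int\phi_0\cdot L_0\left(\Big(\frac{\dot Tv_0}{T_0'}\Big)'\right)
-\int\phi_0'\cdot\left(L_0\left(\Big(\frac{\dot Tv_0}{T_0'}\Big)'\right)\right)'=2\nu .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:spec}, Lemma \ref{lem:riesz} applies to $\dot\lambda$.
Evaluate $\dot\lambda(e_n)$ and $\dot\lambda(\dot T)$ by \eqref{eq:def}, \eqref{eq:lam} and Lemma \ref{lem:rep}.
\end{proof}

\section{An example}\label{sec:ex}

Let $T_0(x)=2x$ and $c(x)=\cos(2\pi x)$.
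Then $f_0=1$, and $L_0e_n$ equals $e_{n/2}$ for even $n$ and $0$ for odd $n$.
Thus $R(e_0)=0$, and $R(e_n)=-\pi in\sum_{k\ge1}L_0^ke_n$ for $n\ne0$, a finite sum.
It follows that $\mathcal J_c(e_n)=-\pi in/2$ when $n=\pm2^k$ with $k\ge1$, and $\mathcal J_c(e_n)=0$ otherwise.
Theorem \ref{thm:obs} gives
\[
\dot T(x)=-\frac{\pi}{2\nu}\sum_{k\ge1}\frac{2^k}{\omega_{2^k}}\sin(2^{k+1}\pi x).
\]
This perturbation keeps the fixed point $0$, where $c$ is largest, and lowers the slope there.
The same behaviour is found numerically for a nonlinear map in \cite[Section 7.1]{FG}.

\appendix
\section{A general response formula and its application to expanding maps}

Besides Rouch\'e's theorem and the compactness of the inclusion $W^{1,1}\subset L^1$, we use two standard facts about bounded operators on Banach spaces.
\begin{enumerate}
\item[(F)] (Fredholm alternative.) The sum of an invertible operator and a compact operator has closed range, whose codimension is finite and equal to the dimension of the kernel.
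\item[(C)] If uniformly bounded operators $A_\delta$ converge strongly (that is, pointwise) to $A_0$, and $K$ is compact, then $\|A_\delta K-A_0K\|\to0$.
\end{enumerate}
Fact (C) holds because an equicontinuous family that converges pointwise converges uniformly on compact sets.

\subsection{Abstract linear response of a simple eigenvalue}

\begin{theorem}\label{thm:abs}
Let $L_\delta$, $\delta\in[0,\bar\delta)$, be bounded operators on a complex Banach space $B$, and let $\lambda_0$ be a simple eigenvalue of $L_0$ with eigenvector $v_0$.
Suppose that:
\begin{enumerate}
\item[(S1)] $L_\delta\to L_0$ strongly as $\delta\to0$;
\item[(S2)] there are a compact $K$ and $\beta<|\lambda_0|$ with $\|L_\delta-K\|\le\beta$ for all small $\delta\ge0$;
\item[(S3)] the vectors $r_\delta=(L_\delta-L_0)v_0$ satisfy $r_\delta/\delta\to r$ in $B$.
\end{enumerate}
Then there is a unique $\varphi_0\in B^*$ with $\varphi_0\circ L_0=\lambda_0\varphi_0$ and $\varphi_0(v_0)=1$.
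There is a disc centred at $\lambda_0$ in which, for all small $\delta$, the spectrum of $L_\delta$ consists of one simple eigenvalue $\lambda_\delta$.
It has an eigenvector $v_\delta$ with $\varphi_0(v_\delta)=1$, and
\[
\frac{\lambda_\delta-\lambda_0}{\delta}\to\varphi_0(r),\qquad
\frac{v_\delta-v_0}{\delta}\to\dot v,\quad\text{where }(\lambda_0-L_0)\dot v=r-\varphi_0(r)v_0 .
\]
\end{theorem}

\begin{proof}
For $|z|>\beta$, the operator $z-L_\delta+K$ has the inverse
\[
N_\delta(z)=\sum_{k\ge0}z^{-k-1}(L_\delta-K)^k .
\]
So (F) applies to $\lambda_0-L_0$.
By simplicity its range is a closed hyperplane not containing $v_0$, which gives the existence and uniqueness of $\varphi_0$.
Put $Qf=\varphi_0(f)v_0$.
Then
\begin{equation}\label{eq:phi}
\varphi_0\circ(\lambda_0-L_0+Q)=\varphi_0 .
\end{equation}
If $(\lambda_0-L_0+Q)f=0$, then $\varphi_0(f)=0$ by \eqref{eq:phi}, so $f\in\ker(\lambda_0-L_0)=\mathbb Cv_0$, and hence $f=0$.
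Thus $\lambda_0-L_0+Q$ is injective.

\emph{Step 1: inverting the modified operator.}
We factor
\[
z-L_\delta+Q=(z-L_\delta+K)\,\big[I-N_\delta(z)(K-Q)\big].
\]
Let $(\delta,z)\to(0,\lambda_0)$.
The series for $N_\delta(z)$ is dominated by a geometric series, and each term converges strongly by (S1).
So $N_\delta(z)$ stays bounded and tends strongly to $N_0(\lambda_0)$.
By (C), the square bracket converges \emph{in norm}.
Its limit is injective, hence invertible by (F).
The bracket is therefore invertible near $(0,\lambda_0)$, and its inverse converges in norm.
Consequently there is $0<\theta<1$ such that
\[
G_\delta(z):=(z-L_\delta+Q)^{-1}
\]
exists and is uniformly bounded for $|z-\lambda_0|\le\theta$ and small $\delta$.
It tends strongly to $G:=G_0(\lambda_0)$ as $(\delta,z)\to(0,\lambda_0)$.
Being a resolvent, it is holomorphic in $z$, with derivative $-G_\delta(z)^2$.

\emph{Step 2: a scalar equation for the eigenvalue.}
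For $f\in B$ we have
\begin{equation}\label{eq:rank}
G_\delta(z)(z-L_\delta)f=f-\varphi_0(f)\,G_\delta(z)v_0 .
\end{equation}
The right side is a rank-one perturbation of the identity.
It is invertible unless
\[
h_\delta(z):=1-\varphi_0(G_\delta(z)v_0)
\]
vanishes, in which case its kernel is spanned by $G_\delta(z)v_0$.
So the spectrum of $L_\delta$ in the disc $|z-\lambda_0|\le\theta$ is the zero set of $h_\delta$.
Now $(z-L_\delta+Q)v_0=(1+z-\lambda_0)v_0-r_\delta$.
Applying first $G_\delta(z)$ and then $\varphi_0$, we get
\begin{align}
(1+z-\lambda_0)\,G_\delta(z)v_0&=v_0+G_\delta(z)r_\delta,\label{eq:vec}\\
(1+z-\lambda_0)\,h_\delta(z)&=z-\lambda_0-\varphi_0(G_\delta(z)r_\delta).\label{eq:scal}
\end{align}
On the disc, $1+z-\lambda_0\ne0$, and the last term of \eqref{eq:scal} is uniformly $O(\delta)$ by (S3).
By Rouch\'e's theorem, for small $\delta$ the function $h_\delta$ has exactly one zero $\lambda_\delta$ in the disc, and $h_\delta'(\lambda_\delta)\ne0$.
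The eigenspace is spanned by $v_\delta:=G_\delta(\lambda_\delta)v_0$, and $\varphi_0(v_\delta)=1$.
If $v_\delta=(\lambda_\delta-L_\delta)f$ for some $f$, then \eqref{eq:rank} would give
\[
h_\delta'(\lambda_\delta)=\varphi_0(G_\delta(\lambda_\delta)v_\delta)=\varphi_0\big(f-\varphi_0(f)v_\delta\big)=0 .
\]
Hence $\lambda_\delta$ is simple.

\emph{Step 3: the derivatives.}
At $z=\lambda_\delta$, equation \eqref{eq:scal} shows that $\lambda_\delta\to\lambda_0$, and then \eqref{eq:vec} shows that $v_\delta\to v_0$.
By Step 1 and (S3), $G_\delta(\lambda_\delta)r_\delta/\delta\to Gr$, and $\varphi_0(Gr)=\varphi_0(r)$ by \eqref{eq:phi}.
The same two equations now give
\begin{align*}
\frac{\lambda_\delta-\lambda_0}{\delta}&=\varphi_0\Big(G_\delta(\lambda_\delta)\frac{r_\delta}{\delta}\Big)\longrightarrow\varphi_0(r),\\
\frac{v_\delta-v_0}{\delta}&=G_\delta(\lambda_\delta)\frac{r_\delta}{\delta}-\frac{\lambda_\delta-\lambda_0}{\delta}\,v_\delta\longrightarrow Gr-\varphi_0(r)v_0=:\dot v .
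\end{align*}
Finally, $(\lambda_0-L_0)\dot v=r-QGr=r-\varphi_0(r)v_0$.
\end{proof}

\subsection{Checking the hypotheses for expanding maps}

We return to the transfer operators of a family satisfying (A0)--(A2).
We take $B=W^{1,1}$ with the equivalent norm $\|f\|=\|Df\|_{L^1}$.
Put $s_\delta=1/T_\delta'$ and $b_\delta=1-s_\delta+s_\delta'$.
By (A2) these functions converge uniformly to $s_0$ and $b_0$.
The second identity in \eqref{eq:basic} can be rewritten as
\begin{equation}\label{eq:split}
DL_\delta f=L_\delta(s_\delta\,Df)+L_\delta(b_\delta f).
\end{equation}

\begin{lemma}\label{lem:split}
$L_\delta\to L_0$ strongly on $B$.
Moreover, there is a compact operator $K$ on $B$ such that, for each $\beta>\alpha$, we have $\|L_\delta-K\|\le\beta$ for all small $\delta\ge0$.
\end{lemma}

\begin{proof}
We have $|T_\delta^{-1}-T_0^{-1}|\le\|T_\delta-T_0\|_\infty$, so \eqref{eq:def} shows that $L_\delta f\to L_0f$ uniformly for continuous $f$.
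As the $L_\delta$ have norm $1$ on $L^1$, they converge strongly on $L^1$ by density.
By \eqref{eq:split} they converge strongly on $B$.

Let $K_\delta f=D^{-1}L_\delta(b_\delta f)$.
This is the compact inclusion $B\subset L^1$ followed by a uniformly bounded, strongly convergent family of operators $L^1\to B$.
So $K:=K_0$ is compact, and $\|K_\delta-K\|\to0$ by (C).
By \eqref{eq:split}, $\|L_\delta-K_\delta\|\le\|s_\delta\|_\infty\to\|s_0\|_\infty\le\alpha$.
\end{proof}

The next two lemmas give (S3).

\begin{lemma}\label{lem:reg}
If $v\in W^{1,1}$ and $L_0v=\lambda v$ with $|\lambda|>\alpha$, then $v\in W^{2,1}$.
\end{lemma}

\begin{proof}
Let $Mg=L_0(s_0g)$.
By \eqref{eq:split}, $(\lambda-M)Dv=L_0(b_0v)$, and the right side lies in $W^{1,1}$ because $b_0$ is $C^1$.
The norm of $M$ on $L^1$ is at most $\alpha$.
For $g\in W^{1,1}$, \eqref{eq:basic} gives
\[
\|(Mg)'\|_{L^1}\le\|(s_0^2g)'\|_{L^1}\le\alpha^2\|g'\|_{L^1}+C\|g\|_{L^1},\qquad C=\|(s_0^2)'\|_\infty .
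\]
So if $W^{1,1}$ is normed by $\|g\|_{L^1}+\epsilon\|g'\|_{L^1}$, then $M$ has norm at most $\alpha+C\epsilon$, which is less than $|\lambda|$ for small $\epsilon>0$.
Thus $\lambda-M$ is invertible on both $L^1$ and $W^{1,1}$, and so $Dv\in W^{1,1}$.
\end{proof}

\begin{lemma}\label{lem:der}
If $v\in W^{2,1}$, then $(L_\delta v-L_0v)/\delta\to\dot L(\dot T)v$ in $W^{1,1}$.
\end{lemma}

\begin{proof}
Define
\[
w=(v/T_0')\circ T_0^{-1}\in W^{2,1}(\mathbb R/d\mathbb Z),\qquad u_\delta=(w\circ T_\delta)\,T_\delta'\in W^{1,1}(S^1).
\]
Then $u_0=v$.
By \eqref{eq:def}, $L_\delta u_\delta(x)=\operatorname{sgn}(d)\sum_{j=0}^{|d|-1}w(x+j)$, which does not depend on $\delta$.
Hence $L_\delta u_\delta=L_0v$, and $L_\delta v-L_0v=-L_\delta(u_\delta-u_0)$.
Also, $u_\delta-u_0$ is the derivative of $x\mapsto\int_{T_0(x)}^{T_\delta(x)}w$.
Writing $S_{\delta,t}=T_0+t(T_\delta-T_0)$, we obtain the exact formula
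\begin{equation}\label{eq:exact}
\frac{L_\delta v-L_0v}{\delta}=-L_\delta\left(\Big(\frac{T_\delta-T_0}{\delta}\int_0^1w\circ S_{\delta,t}\,dt\Big)'\right).
\end{equation}

As $\delta\to0$, we have $w\circ S_{\delta,t}\to w\circ T_0=v/T_0'$ in $W^{2,1}$, uniformly in $t\in[0,1]$.
For smooth $w$ this follows from the chain rule, since $S_{\delta,t}-T_0\to0$ in $C^2$.
It extends to all $w$ by density, because the operators $w\mapsto w\circ S_{\delta,t}$ are uniformly bounded in the $W^{2,1}$ norms.
(Use the chain rule and change variables, noting that $|S_{\delta,t}'|\ge1$.)

By (A2), the function being differentiated in \eqref{eq:exact} therefore tends to $\dot Tv/T_0'$ in $W^{2,1}$, and its derivative converges in $B$.
By Lemma \ref{lem:split} the $L_\delta$ are uniformly bounded and strongly convergent on $B$, so we may pass to the limit in \eqref{eq:exact}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:LR}}

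\begin{proof}
Lemmas \ref{lem:split}, \ref{lem:reg} and \ref{lem:der} verify (S1)--(S3), with $r=\dot L(\dot T)v_0$, for any simple eigenvalue with $|\lambda_0|>\alpha$.
Part (II) is thus Theorem \ref{thm:abs} together with Lemma \ref{lem:reg}.

For part (I), we first check by the usual positivity argument that $1$ is a simple eigenvalue.
Fix $\delta\ge0$ so small that $\|L_\delta-K\|<1$.
Then (F) applies to $I-L_\delta$.
Its range lies in $V$, so its kernel is nontrivial.
Let $f$ be a nonzero real element of the kernel, with sign chosen so that $f^+=\max(f,0)$ is nonzero.
Positivity gives $L_\delta f^+\ge f^+$, and the two sides have the same integral, so they are equal.
By \eqref{eq:pos}, $f^+>0$ everywhere, that is, $f>0$.
Taking real and imaginary parts, we see that the kernel meets $V$ only in $0$.
It is therefore spanned by one strictly positive $f_\delta$ with $\int f_\delta=1$, and by (F) the range is exactly $V$.
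So $1$ is simple, and $I-L_\delta$ is invertible on $V$.

The averages $\frac1n\sum_{k<n}L_\delta^k$ have norm $1$ on $L^1$.
By telescoping, they tend to $0$ in $L^1$ at each element of $V=(I-L_\delta)B$, and hence at each $L^1$ function of integral zero.
Applying this to the difference of two invariant probability densities shows that $f_\delta$ is the only one.

Lemma \ref{lem:reg} gives $f_0\in W^{2,1}$.
Now apply Theorem \ref{thm:abs} with $\lambda_0=1$ and $v_0=f_0$, so that $\varphi_0(f)=\int f$.
Since $1$ is an eigenvalue of $L_\delta$, we must have $\lambda_\delta=1$ and $v_\delta=f_\delta$.
As $r=\dot L(\dot T)f_0\in V$, the quotients $(f_\delta-f_0)/\delta$ converge in $W^{1,1}$ to some $\dot v\in V$ with $(I-L_0)\dot v=r$.
This is \eqref{eq:R}.
\end{proof}

\end{document}
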